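\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Frequently hypercyclic algebras for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

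\begin{abstract}
We show that every convolution operator on the space of entire functions, other than a scalar multiple of a translation, supports a frequently hypercyclic algebra. The algebra can be taken dense and freely generated by a sequence of functions whose exponential type is arbitrarily close to the least possible. Finitely many such operators support a disjoint frequently hypercyclic algebra precisely when no two of them are proportional.
\end{abstract}

\maketitle

\section{Introduction}

The orbit of a vector $f$ under an operator $T$ on a Fr\'echet space can be measured by the size of the return sets
\[
\{n\in\N:\ T^nf\in U\},\qquad U \text{ open and non-empty}.
\]
The vector is \emph{hypercyclic} if all these sets are non-empty, \emph{upper frequently hypercyclic} if they all have positive upper density, and \emph{frequently hypercyclic} \cite{BG} if they all have positive lower density. When the space is a Fr\'echet algebra, a non-zero subalgebra whose non-zero elements are all hypercyclic is called a \emph{hypercyclic algebra} for $T$. Upper frequently hypercyclic and frequently hypercyclic algebras are defined in the same way.

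We work in the algebra $H(\C)$ of entire functions, with the pointwise product and the compact-open topology. Its convolution operators are the operators $\Phi(D)$, where $D$ is differentiation and the symbol $\Phi$ is entire of exponential type. For non-constant $\Phi$ they are hypercyclic \cite{GS}, and indeed frequently hypercyclic \cite{BGE}. Algebras are more delicate. Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS} observed that translations have no hypercyclic algebra, while Shkarin \cite{Sh} and Bayart and Matheron \cite{BM} found one for $D$. After treating polynomial symbols that vanish at the origin \cite{BCP1}, B\`es, Conejero and Papathanasiou obtained the following geometric criterion.

\begin{theorem}[B\`es, Conejero, Papathanasiou \cite{BCP2}]\label{T:BCP}
Let $\Phi$ be of exponential type. Suppose that $|\Phi|=1$ on a non-trivial, strictly convex compact arc $\Gamma$, and that $|\Phi|<1$ on $\conv(\Gamma\cup\{0\})\setminus(\Gamma\cup\{0\})$. Then the functions that generate a hypercyclic algebra for $\Phi(D)$ form a residual subset of $H(\C)$.
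\end{theorem}

Later work is organized around the size of $\Phi(0)$. By a \emph{multiple of an exponential} we mean a function $be^{az}$ with $a,b\in\C$; these are the symbols of the scalar multiples of translations.

\begin{theorem}[Bayart \cite{Ba}; B\`es, Ernst, Prieto \cite{BEP}; Bayart, Costa J\'unior, Papathanasiou \cite{BaCP1}]\label{T:known}
Let $\Phi$ be of exponential type and not a multiple of an exponential. Then $\Phi(D)$ supports a hypercyclic algebra if $|\Phi(0)|<1$; if $|\Phi(0)|=1$ and $\Phi$ has exponential type zero; and if $|\Phi(0)|>1$ and $\Phi$ tends to zero along a ray from the origin.
\end{theorem}

Further cases with $|\Phi(0)|=1$ appear in \cite{BEP}, and dense, infinitely generated algebras in \cite{BP,Ba,BEP}. Much less is known once densities are required. Falc\'o and Grosse-Erdmann \cite{FGE} proved that $D$ has no frequently hypercyclic algebra for the Hadamard product. For the pointwise product, it is shown in \cite{BaCP1} that $D$ has an upper frequently hypercyclic algebra. The Baire category method behind this result and Theorems~\ref{T:BCP} and~\ref{T:known} cannot reach lower densities, since the frequently hypercyclic vectors of an operator always form a meager set \cite{Mo}. This leaves the following problem.

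\begin{question}\label{Q:1}
\emph{Which convolution operators on $H(\C)$ support a frequently hypercyclic algebra?}
\end{question}

Our main result is that translations are the only obstruction. We write $M_\Phi(r)=\max_{|z|\le r}|\Phi(z)|$.

\begin{theorem}\label{T:1}
Let $\Phi$ be of exponential type. Then $\Phi(D)$ supports a frequently hypercyclic algebra if and only if $\Phi$ is not a multiple of an exponential. In that case:
\begin{enumerate}
\item[(1)] For each $\tau>0$ with $M_\Phi(\tau)>1$ there is a dense frequently hypercyclic algebra for $\Phi(D)$ that is freely generated by a sequence $(f_i)_{i\in\N}$ with $|f_i(z)|\le C_ie^{\tau|z|}$.
\item[(2)] The functions that generate an upper frequently hypercyclic algebra for $\Phi(D)$ form a residual subset of $H(\C)$.
\end{enumerate}
\end{theorem}

Here \emph{freely} means that no non-zero polynomial without constant term vanishes at $(f_i)$. Theorem~\ref{T:1} contains Theorems~\ref{T:BCP} and~\ref{T:known}, and the range of $\tau$ in (1) is optimal up to its endpoint (Corollary~\ref{C:type}).

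The proof handles several operators at once. Following \cite{Be,BePe}, we call $f$ \emph{disjoint hypercyclic} for $T_1,\dots,T_q$ if $(f,\dots,f)$ is hypercyclic for $T_1\oplus\dots\oplus T_q$, and likewise for the two stronger notions. Disjoint hypercyclic algebras were studied in \cite{BaCP2}.

\begin{theorem}\label{T:2}
For $\Phi_1,\dots,\Phi_q$ of exponential type, the following are equivalent.
\begin{enumerate}
\item[(a)] None of the $\Phi_1,\dots,\Phi_q$ is a multiple of an exponential, and no two of them are proportional.
\item[(b)] $\Phi_1(D),\dots,\Phi_q(D)$ support a disjoint hypercyclic algebra.
\item[(c)] $\Phi_1(D),\dots,\Phi_q(D)$ support a dense disjoint frequently hypercyclic algebra, freely generated by a sequence $(f_i)_{i\in\N}$.
\end{enumerate}
If they hold and $M_\Phi(\tau)>1$ for each of the symbols $\Phi$, then we can have $|f_i(z)|\le C_ie^{\tau|z|}$ in {\rm(c)}. Moreover, the functions that generate a disjoint upper frequently hypercyclic algebra form a residual set.
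\end{theorem}

Theorem~\ref{T:1} is the case $q=1$. From \cite{BCP2,Ba} we take the idea of expanding the powers of a sum and making one term dominate by means of the second derivative of $\log|\Phi|$. Those papers use sums of exponentials and a direction of convexity. We use the functions $z^ne^{sz}$ and a direction of concavity, which makes the dominant term \emph{linear} in an unknown function. We can then prescribe the first $\kappa N$ Taylor coefficients of $\Phi(D)^N$ applied to a monomial in the $f_i$, for some $\kappa>0$. This controls the orbit during a time interval $[N,(1+\theta)N]$, and letting $N$ run through a geometric progression yields positive lower density. The main difficulty is that monomials of all degrees must share the same scales.

Section~\ref{S:saddle} contains the saddle point analysis. In Section~\ref{S:profiles} we choose the dominant terms so that they do not interfere with one another. In Section~\ref{S:proof} we solve all the resulting equations by a single fixed point argument.

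\section{Iterates of convolution operators and saddle points}\label{S:saddle}

In this section $\Phi$ is of exponential type and not a multiple of an exponential, so that $\psi=\Phi'/\Phi$ is non-constant. We write $T=\Phi(D)$, $M=M_\Phi$ and
\[
E_{n,s}(z)=\frac{z^ne^{sz}}{n!}\qquad(n\in\N_0,\ s\in\C).
\]
Differentiating $T^Ne^{sz}=\Phi(s)^Ne^{sz}$ with respect to $s$ gives
\begin{equation}\label{eq:cauchy}
T^NE_{n,s}(w)=\frac1{2\pi i}\int_{\partial G}\frac{\Phi(\zeta)^Ne^{\zeta w}}{(\zeta-s)^{n+1}}\,d\zeta
\end{equation}
for every bounded open set $G\ni s$ with smooth boundary. In particular,
\begin{equation}\label{eq:circle}
|T^NE_{n,s}(w)|\le M(|s|+R)^NR^{-n}e^{(|s|+R)|w|}\qquad(R>0).
\end{equation}
For $a\ge0$ and $s\in\C$ define
\[
V(a,s)=\limsup\frac1N\log|T^NE_{n,x}(w)|,
\]
where $N\to\infty$, $n/N\to a$, $x\to s$ and $w/N\to0$. The function $V$ is upper semicontinuous, with values in $[-\infty,\infty)$.

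For $a>0$ and $\Phi(s)\ne0$ let
\[
h_{a,s}(\zeta)=\log|\Phi(\zeta)|-a\log|\zeta-s|.
\]
We call $(a,s)$ \emph{regular} if there is a bounded open set $G\ni s$ with smooth boundary such that
\begin{itemize}
\item $h_{a,s}$ attains its maximum over $\partial G$ at a single point $\lambda$;
\item $\lambda$ is a critical point of $h_{a,s}$ in the plane, and the second derivative of $h_{a,s}$ along $\partial G$ is negative there;
\item $\psi'(\lambda)\ne0$.
\end{itemize}
Then $\lambda$ is a simple root of $(\lambda-s)\psi(\lambda)=a$. It therefore extends to an analytic function $\lambda(a,s)$, holomorphic in $s$, with $\partial_s\lambda\neq0$. Translating $G$ along with $\lambda$ shows that the regular points form an open set. Laplace's method applied to \eqref{eq:cauchy} gives $V(a,s)=h_{a,s}(\lambda)$. Hence near a regular point $V$ is the real part of the analytic function $S=\log\Phi(\lambda)-a\log(\lambda-s)$, whose derivatives with respect to $s$ are
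\begin{equation}\label{eq:S}
S'=\frac a{\lambda-s}=\psi(\lambda),\qquad S''=\psi'(\lambda)\,\partial_s\lambda\ne0.
\end{equation}

Our first lemma says that nothing is lost by considering only regular points.

\begin{lemma}\label{L:regular}
Let $a_0>0$, $V(a_0,s)>-\infty$ and $\eps>0$. Then every neighborhood of $(a_0,s)$ contains a regular point at which $V>V(a_0,s)-\eps$.
\end{lemma}

\begin{proof}
By the maximum principle for $x\mapsto T^NE_{n,x}(w)$, every circle centered at $s$ contains a point $s'$ with $V(a_0,s')\ge V(a_0,s)$. So we may assume $\Phi(s)\ne0$. Write $h_a=h_{a,s}$, let $\Omega(a,t)$ be the component of $\{h_a>t\}$ that contains $s$, and set
\[
U(a)=\inf\{t:\ \Omega(a,t)\text{ is bounded}\}.
\]
Taking $G=\Omega(a,t)$ in \eqref{eq:cauchy}, for non-critical values $t>U(a)$, gives $V(a,s)\le U(a)$.

On $I=[a_0/2,a_0]$ the function $U$ is bounded above, since $U(a)$ is at most the maximum of $h_a$ on any circle around $s$. Choose $r>0$ so small that $\log|\Phi(\zeta)|>U(a)+a\log r$ for $|\zeta-s|\le r$ and $a\in I$. If $a'<a$ are in $I$ and $t<U(a)$, then $h_{a'}>t+(a-a')\log r$ on the unbounded set $\Omega(a,t)$, as one sees separately for $|\zeta-s|\ge r$ and $|\zeta-s|<r$. Hence $U(a)+a\log r$ is non-increasing on $I$. So $U$ is finite and differentiable almost everywhere on $I$.

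We can thus fix $a<a_0$, as close to $a_0$ as we wish, such that $t:=U(a)>V(a_0,s)-\eps$, $U$ is differentiable at $a$, and $a$ is not a critical value of the non-constant meromorphic function $(\zeta-s)\psi(\zeta)$. The last condition makes all critical points of $h_a$ non-degenerate.

We claim that $\Omega=\Omega(a,t)$ is bounded. Suppose not, and let $R>1$. The circle $|\zeta-s|=R$ meets $\Omega$ in finitely many arcs. So $\Omega\cap\{|\zeta-s|\ge R\}$ has finitely many components, and one of them is unbounded. Join it to $s$ by a path in $\Omega$, on which $\min h_a>t$. For $a'<a$ close enough to $a$ we have $h_{a'}>t+(a-a')\log R$ both on the path and on the component. Hence $U(a')\ge U(a)+(a-a')\log R$. As $R$ is arbitrary, this contradicts the differentiability of $U$ at $a$.

Now $\partial\Omega$ is a compact subset of $\{h_a=t\}$ containing finitely many critical points. Near each of them $h_a=t+\Re u^2$ in a conformal coordinate $u$, and $\Omega$ contains one or both of the two sectors $\{\Re u^2>0\}$. Call the point an \emph{exit} if $\Omega$ contains only one, say the one in $\{\Re u>0\}$. We enlarge $\Omega$ slightly to a smoothly bounded open set $G$. Near each exit we take $G=\{\Re u>0\}$. We add to $\Omega$ a small neighborhood of each of the other critical points on $\partial\Omega$, and we push the remaining boundary arcs outward into $\{h_a<t\}$. Then $h_a<t$ on $\partial G$ except at the exits, where the restriction of $h_a$ to $\partial G$ has non-degenerate maxima. There is at least one exit, for otherwise $\Omega(a,t')\subset G$ for some $t'<t=U(a)$.

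For $s'$ near $s$ the exits move to critical points $\lambda_1(s'),\dots,\lambda_m(s')$ of $h_{a,s'}$, which are non-constant holomorphic functions of $s'$. Deform $G$ by a diffeomorphism close to the identity that acts as the corresponding translation near each exit. The maximum of $h_{a,s'}$ on the new boundary can only be attained at the points $\lambda_l(s')$. The values $h_{a,s'}(\lambda_l(s'))$ are harmonic in $s'$ and equal to $t$ at $s$. They have distinct gradients, because the numbers $a/(\lambda_l-s')$ are distinct. So there are points $s'$ arbitrarily close to $s$ for which these values are pairwise different and all $\psi'(\lambda_l(s'))\neq0$. For such $s'$ the point $(a,s')$ is regular, and $V(a,s')$ is as close to $t$ as we wish.
\end{proof}

At a regular point we can prescribe a number of derivatives proportional to $N$, at an arbitrarily small exponential cost.

\begin{lemma}\label{L:inverse}
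Let $(a,s)$ be regular, let $\rho,\eta>0$, and let $n=aN+O(1)$ be integers. For every small enough $\kappa>0$ the following holds for all large $N$. For each vector $\xi=(\xi_l)_{0\le l\le\kappa N}$ there is a complex measure $\nu_\xi$ on the circle $|x|=\rho$, depending linearly on $\xi$, with
\[
\int D^lT^NE_{n,s+x}(0)\,d\nu_\xi(x)=\xi_l\quad(l\le\kappa N),\qquad
\|\nu_\xi\|\le e^{-N(V(a,s)-\eta)}\max_l|\xi_l|.
\]
\end{lemma}

\begin{proof}
For a polynomial $Q(\zeta)=\sum_{l\le\kappa N}Q_l\zeta^l$ put $g=Q\Phi^N$ and
\[
I_Q(x)=\sum_lQ_l\,D^lT^NE_{n,x}(0)=\frac{g^{(n)}(x)}{n!}.
\]
It suffices to prove that
\begin{equation}\label{eq:dual}
\max_{|x-s|\le\rho/2}|I_Q(x)|\ge e^{N(V(a,s)-\eta/2)}\sum_l|Q_l|.
\end{equation}
Indeed, the left side is at most twice the norm of $I_Q$ in $L^2$ of the circle $|x-s|=\rho$ with normalized arc length. So $I_Q\mapsto\sum Q_l\xi_l$ is a well-defined functional on a subspace of $L^2$, and its Riesz representative gives $\nu_\xi$.

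Let $G$ and $\lambda$ be as in the definition of a regular point, and let $u$ be the outer unit normal to $G$ at $\lambda$. For small $\delta>0$ define $x_\pm$ near $s$ by $\lambda(a,x_\pm)=\lambda\pm\delta u$, and let $G_\pm=G\pm\delta u$. Then $x_\pm\in G_\pm$, $\lambda\in G_+$ and $\lambda\notin\overline{G_-}$. The maximum of $h_{a,x_\pm}$ over $\partial G_\pm$ is attained at the critical point $\lambda\pm\delta u$. By harmonicity the second derivative in the direction $u$ is positive there, so $h_{a,x_\pm}(\lambda)$ exceeds this maximum. We can therefore fix $\delta$ with $|x_\pm-s|<\rho/2$, a closed disc $B\subset G_+\setminus\overline{G_-}$ centered at $\lambda$, and $c>0$ such that
\[
\min_Bh_{a,x_\pm}>c+\max_{\partial G_\pm}h_{a,x_\pm},\qquad
\min_Bh_{a,x}>V(a,s)-\frac\eta4\quad(x\in[x_-,x_+]).
\]

For $\mu\in B$ consider the Taylor remainder $R(x)=g(\mu)-\sum_{l<n}g^{(l)}(x)(\mu-x)^l/l!$, which satisfies $R'(x)=-nI_Q(x)(\mu-x)^{n-1}$, and the integrals
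\[
J_\pm=\frac1{2\pi i}\int_{\partial G_\pm}g(\zeta)\Big(\frac{\mu-x_\pm}{\zeta-x_\pm}\Big)^n\frac{d\zeta}{\zeta-\mu}.
\]
By the residue theorem $J_+=R(x_+)$ and $J_-=R(x_-)-g(\mu)$. Hence
\begin{equation}\label{eq:taylor}
g(\mu)=J_+-J_-+n\int_{x_-}^{x_+}I_Q(x)(\mu-x)^{n-1}\,dx.
\end{equation}
Take for $\mu$ a point where $|Q|$ attains its maximum over $B$. By Cauchy's estimates, $\sum|Q_l|$ and $\max_{\partial G_\pm}|Q|$ are at most $L^{\kappa N+1}|Q(\mu)|$, where $L>1$ depends only on $B$ and $G_\pm$. Let $\kappa\log L<\min(c,\eta/4)$. Then for large $N$
\[
|J_\pm|\le CL^{\kappa N}e^{-cN}|g(\mu)|\le\tfrac14|g(\mu)|.
\]
So \eqref{eq:taylor} provides $x\in[x_-,x_+]$ with $|I_Q(x)|\ge(CN)^{-1}|Q(\mu)|e^{Nh_{a,x}(\mu)}$, and \eqref{eq:dual} follows.
\end{proof}

\section{Profiles and their maximizers}\label{S:profiles}

We now fix symbols $\Phi_1,\dots,\Phi_q$ satisfying condition (a) of Theorem~\ref{T:2}, and $\tau>0$ with $M_\Phi(\tau)>1$ for each of them. Choose $\tau_0\in(0,\tau)$ with the same property, and then
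\[
0<\sigma\le\frac{\tau_0}{200},\qquad0<\eps_0\le\frac1{200}\qquad\text{with}\qquad\tau_0e^{\eps_0}+\sigma\le\tau.
\]

An \emph{atom} is a triple $\alpha=(i,a,s)$ with $i\in\N$, $a\ge0$ and $|s|\le\sigma$. We write $t\alpha=(i,ta,s)$ for $t>0$, and $E_\alpha=E_{a,s}$ when $a$ is an integer. The \emph{label} $i$ records the generator $f_i$ in which $E_\alpha$ may be used. The admissible size of its coefficient is recorded by a \emph{profile}, that is, a continuous function $\ell$ on the set of atoms with
\[
\ell_0\le\ell\le\ell_0+\eps_0a,\qquad\text{where}\quad\ell_0(i,a,s)=a\Big(\log\tau_0-\frac{|s|^2}{20\sigma^2}\Big).
\]
If $\ell$ is a profile, then so is $\ell^t(\alpha):=\ell(t\alpha)/t$, and
\begin{equation}\label{eq:growth}
|e^{\ell(\alpha)}E_\alpha(z)|\le e^{\tau|z|}.
\end{equation}

A \emph{pair} $k$ consists of one of our symbols $\Phi$ and a monomial $x_{i_1}\cdots x_{i_j}$ in commuting variables, of degree $j=j_k\ge1$. Once a pair is specified, $T$, $M$, $V$ and regularity refer to its symbol. A \emph{$k$-configuration} is an unordered family $X=(\alpha_1,\dots,\alpha_j)$ of atoms $\alpha_r=(i_r,a_r,s_r)$, with repetitions allowed. Its \emph{sum} is $(a_X,s_X)=(\sum a_r,\sum s_r)$, and its \emph{value} for the profile $\ell$ is
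\[
v_\ell(X)=\sum_{r=1}^j\ell(\alpha_r)+\sum_{r=1}^ja_r\log\frac{a_X}{a_r}+V(a_X,s_X),
\]
where terms with $a_r=0$ in the second sum are zero. The value is upper semicontinuous, and by \eqref{eq:circle}
\begin{equation}\label{eq:coercive}
v_\ell(X)\le a_X\log\frac{j\tau}R+\log M(j\sigma+R)\qquad(R>0).
\end{equation}
With $R=3j\tau$ we get $v_\ell(X)\le A_j-a_X$, where $A_j$ depends only on $j$. Hence $v_\ell$ attains a maximum $\bar v_k(\ell)$ over the $k$-configurations. We call a configuration attaining it a \emph{maximizer}. The next lemma explains the meaning of the value.

\begin{lemma}\label{L:upper}
Let $\mathcal X$ be a closed set of $k$-configurations, and let $v>\sup_{\mathcal X}v_\ell$ be real. There is $\delta>0$ such that, for all large $N$,
\[
\Big|T^N\Big(\prod_{r=1}^je^{N\ell(\alpha_r)}E_{N\alpha_r}\Big)(w)\Big|\le e^{vN}\qquad(|w|\le\delta N)
\]
whenever $(\alpha_1,\dots,\alpha_j)\in\mathcal X$ and all $Na_r$ are integers.
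\end{lemma}

\begin{proof}
The product $\prod E_{N\alpha_r}$ is $E_{Na_X,s_X}$ times a multinomial coefficient, which is at most $\exp(N\sum a_r\log(a_X/a_r))$. If the lemma fails, there are counterexamples with $N\to\infty$ and $w=o(N)$. By \eqref{eq:circle} with $R=3j\tau$, their sums are bounded. A subsequence converges to some $X\in\mathcal X$, and $v_\ell(X)\ge v$ by the definition of $V$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:apriori}
For each $j$ there is $\Lambda_j>1$ with the following property. For every profile $\ell$ and every pair $k$ of degree $j$ we have $\bar v_k(\ell)>0$, and the atoms of each maximizer satisfy
\[
\Lambda_j^{-1}\le a_r\le\Lambda_j,\qquad a_r\le3a_{r'},\qquad|s_r|<\sigma/2\qquad(1\le r,r'\le j).
\]
\end{lemma}

\begin{proof}
Note that $\tau_0^n\le e^{N\ell(i,n/N,0)}$. So for $|\lambda|<j\tau_0$ the function $e^{\lambda z/j}=\sum(\lambda/j)^nE_{n,0}$ is a combination of functions $e^{N\ell(\alpha)}E_{N\alpha}$, with any prescribed label, whose coefficients have absolute sum bounded independently of $N$. Apply Lemma~\ref{L:upper} to the product of $j$ such expansions. Since $T^Ne^{\lambda z}$ equals $\Phi(\lambda)^N$ at the origin, we get
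\[
\bar v_k(\ell)\ge\log M(j\tau_0)>0.
\]
Let $X$ be a maximizer. By \eqref{eq:coercive} with $R=3j\tau$ and with $R=j\tau_0/2$, the number $a_X$ lies between two positive constants that depend only on $j$.

Suppose $a_2>3a_1$, and replace both numbers by their mean. The sum of $X$ is unchanged. The term $\sum a_r\log(a_X/a_r)$ gains at least $(\frac34\log3-\log2)(a_1+a_2)>\frac18(a_1+a_2)$, while $\sum\ell(\alpha_r)$ loses at most $(\frac1{20}+\frac1{200})(a_1+a_2)$. This contradicts maximality, and the first two assertions about the atoms follow.

Finally, suppose $|s_1|\ge\sigma/2$. By the definition of $V$ and Stirling's formula, there are $N\to\infty$, $w=o(N)$, $x\to s_1$ and integers $n_r=a_rN+o(N)$ along which
\[
\Big|T^N\Big(e^{N\ell(\alpha_1)}E_{n_1,x}\prod_{r\ge2}e^{N\ell(i_r,n_r/N,s_r)}E_{n_r,s_r}\Big)(w)\Big|=e^{N\bar v_k(\ell)+o(N)}.
\]
We have $E_{n_1,x}=\sum_m\binom{n_1+m}mx^mE_{n_1+m,0}$. So the first factor is a combination of functions $e^{N\ell(\alpha)}E_{N\alpha}$ whose coefficients have absolute sum at most
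\[
e^{N\ell(\alpha_1)}\tau_0(\tau_0-|x|)^{-n_1-1}.
\]
This is exponentially small, because $\ell(\alpha_1)\le a_1(\log\tau_0-\frac3{400})<a_1\log(\tau_0-\sigma)$. We have contradicted Lemma~\ref{L:upper}.
\end{proof}

We next raise a profile slightly at finitely many atoms, so that each of finitely many pairs acquires a single dominant configuration. Property (iii) below will make the dominant term linear in an unknown of its own. Property (iv) will keep the maximizers of high degree away from the atoms that we actually use.

\begin{lemma}\label{L:step}
Let $\ell$ be a profile, $\cK$ a finite set of pairs and $\eps>0$. Let $F$ be a relatively closed subset of $\{a>0\}$ that contains no atom of any maximizer of $v_\ell$ for $k\in\cK$. Then there are finite sets of atoms $\cI\subset\cB\subset\{a>0,\ |s|<\sigma/2\}\setminus F$, a function $\beta:\cB\to\R$, and $k$-configurations $X_k$ $(k\in\cK)$ formed from $\cI$, with the following properties. Here $v_\beta$ is the value computed with $\beta$ in place of $\ell$, and $\gamma=\max_{\cB}(\beta-\ell)$.
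\begin{enumerate}
\item[(i)] $\ell<\beta<\ell+\eps a$ on $\cB$.
\item[(ii)] $X_k$ has regular sum, $v_\beta(X_k)>\bar v_k(\ell)+(j_k-1)\gamma$, and $v_\beta(X_k)>v_\beta(X)$ for every other $k$-configuration $X$ formed from $\cB$.
\item[(iii)] Some atom $\alpha_k$ occurs exactly once in $X_k$, and in no $X_{k'}$ with $k'\ne k$.
\item[(iv)] For each $\alpha=(i,a,s)\in\cI$ there are $\alpha_\pm=(i,a,s_\pm)\in\cB$ and $\theta\in(0,1)$ with
\[
s=\theta s_++(1-\theta)s_-,\qquad\beta(\alpha)<\theta\beta(\alpha_+)+(1-\theta)\beta(\alpha_-).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: general position.} Pick a maximizer for each $k\in\cK$, and list the atoms of all these maximizers, with repetitions. We treat their coordinates $(a,s)$ as independent parameters and move them by small amounts. By Lemma~\ref{L:apriori} they stay in $\{a>0,\ |s|<\sigma/2\}\setminus F$.

Let $\gamma_0>0$ be small. By Lemma~\ref{L:regular} we can arrange that the configuration chosen for $k$ has regular sum and value greater than $\bar v_k(\ell)-\gamma_0/2$. The same lemma shows that, for any $C$, the points that are regular or satisfy $V<-C$ form a dense open subset of $\{a>0\}$. So after another move the listed atoms are distinct, and each $k$-configuration formed from them has regular sum or value less than $-1$. Let $\beta$ be a small perturbation of $\ell+\gamma_0$ for which different $k$-configurations never have the same finite value, and let $X_k$ be the best one. Then (i) and (ii) hold. They persist under small changes of the atoms and of $\beta$, since $V$ is upper semicontinuous everywhere and continuous at regular points.

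Let $S_k'$ and $S_k''$ be the quantities \eqref{eq:S} at the sum of $X_k$. They are holomorphic functions of the $s$-coordinates of the atoms. After one more move, we may assume that $S_k'=S_{k'}'$ at our parameters only if these two functions coincide nearby. In that case we put $k$ and $k'$ in the same \emph{class}. Differentiating the identity with respect to the $s$-coordinate of an atom $\alpha$ gives
\[
\mu_k(\alpha)S_k''=\mu_{k'}(\alpha)S_{k'}'',
\]
where $\mu_k(\alpha)$ is the multiplicity of $\alpha$ in $X_k$. As $S''\neq0$, the configurations $X_k$ and $X_{k'}$ involve the same atoms with proportional multiplicities, and $j_kS_k''=j_{k'}S_{k'}''$.

If moreover $j_k=j_{k'}$, then $X_k=X_{k'}$. By \eqref{eq:S} the two saddle points $\lambda$ then agree, and the two symbols have the same logarithmic derivative on an open set. Since distinct symbols are not proportional, $k=k'$. Thus \emph{the members of a class have distinct degrees}.

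\emph{Step 2: separating the classes.} For a class $c$ let $z_c$ be the common value of the $S_k'$, $k\in c$. These numbers are distinct. Let $t>0$ be small. For each class $c$ and each atom $\alpha=(i,a,s)$ of the $X_k$, $k\in c$, form the copy
\[
(i,a,s+t\bar z_c),\qquad\text{with $\beta$-value }\ \beta(\alpha)-t|z_c|^2/2,
\]
and discard the old atoms. Let $k\in c$. If a $k$-configuration of copies lies over a configuration other than $X_k$, its value stays below $v_\beta(X_k)$ by a fixed amount as $t\to0$. If it lies over $X_k$ and uses the classes $c_1,\dots,c_j$, its value is
\[
v_\beta(X_k)+\frac t2\sum_{r=1}^j\big(|z_c|^2-|z_c-z_{c_r}|^2\big)+O(t^2).
\]
So for small $t$ the unique best choice is $c_1=\dots=c_j=c$, and we rename it $X_k$. Now (i) and (ii) still hold, and different classes use disjoint sets of atoms. Within a class, $S_k'$ and $j_kS_k''$ are still independent of $k$, by the identities of Step~1.

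\emph{Step 3: splitting the atoms.} Let $m=\max_{\cK}j_k$ and $0<\vartheta<1/(m(m+1))$. For each class $c$, let $z$ be the common value of the $S_k'$, and choose $y\in\C$ with $j_kS_k''y^2=-2$ for $k\in c$. With a new small $t>0$, replace each atom $\alpha=(i,a,s)$ of the class by the copies
\[
(i,a,s+txy),\qquad\text{with $\beta$-value }\ \beta(\alpha)-tx\Re(zy)+t^2(2x+\omega(x)),
\]
where $x\in\{-m(m+1),\,0,\,m+1\}$. For one chosen atom of the class, add also the copies with $x=j_k$, $k\in c$. Here
\[
\omega(0)=0,\qquad\omega(j_k)=-\vartheta,\qquad\omega(-m(m+1))=\omega(m+1)=\vartheta.
\]
Let $\cB$ consist of all the copies, and $\cI$ of those with $0\le x\le m$. Then (iv) holds, with $\alpha_\pm$ the two extreme copies.

As before, for $k\in c$ and $j=j_k$ only the configurations lying over $X_k$ compete. If one of them uses $x_1,\dots,x_j$, and $\Sigma=x_1+\dots+x_j$, then by Taylor's formula its value is
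\[
v_\beta(X_k)+t^2\Big(j-\frac{(\Sigma-j)^2}j+\sum_{r=1}^j\omega(x_r)\Big)+O(t^3).
\]
If $\Sigma\ne j$, the bracket is at most $j-1/m+m\vartheta<j-\vartheta$. If $\Sigma=j$, no extreme copy occurs: the value $-m(m+1)$ would force $\Sigma<0$, and in its absence the value $m+1$ would force $\Sigma>j$. The bracket is then $j-\vartheta$ if one $x_r$ equals $j$ and the others vanish, and at most $j-2\vartheta$ otherwise.

For small $t$ the unique best configuration therefore contains the copy $\alpha_k$ with $x=j_k$ exactly once, and otherwise only copies with $x=0$. We take it as the final $X_k$. Properties (i) and (ii) persist, and (iii) holds because the degrees in a class are distinct.
\end{proof}

We now apply Lemma~\ref{L:step} infinitely often, repeating each modification along a geometric progression of scales.

\begin{proposition}\label{P:profile}
Let $\cK_1,\cK_2,\dots$ be finite sets of pairs. There is a profile $\ell_\infty$ and, for each $p$, there are
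\begin{itemize}
\item a set $\cN_p=\{2^t:\ t\in t_p+\Pi_p\Z\}$ with $t_p\in\Z$ and $\Pi_p\in\N$, and profiles $\ell_p^-$, $\ell_p^+$;
\item a finite set $\cI_p$ of atoms, with open neighborhoods $Z_p(\alpha)$ that are relatively compact in $\{a>0,\ |s|<\sigma\}$;
\item $k$-configurations $X_k$ $(k\in\cK_p)$ formed from $\cI_p$, having regular sums and satisfying Lemma~\ref{L:step}{\rm(iii)},
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(1)] $\ell_p^-\le\ell_\infty^N\le\ell_p^+$ for $N\in\cN_p$.
\item[(2)] The sets $NZ_p(\alpha)$, for $p\in\N$, $N\in\cN_p$ and $\alpha\in\cI_p$, are pairwise disjoint.
\item[(3)] For $k\in\cK_p$ let $O_k$ be the open set of configurations obtained from $X_k$ by moving each of its atoms $\alpha$ within $Z_p(\alpha)$. Then
\[
v_k:=v_{\ell_p^-}(X_k)>\max\Big(0,\ \sup_{X\notin O_k}v_{\ell_p^+}(X)\Big).
\]
\end{enumerate}
\end{proposition}

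\begin{proof}
Start with $\ell_0$, $\Pi_0=1$, $C_0=1/(20\sigma^2)$ and $\eps_1=\eps_0/2$. At stage $p$ we construct the listed objects, together with a profile $\ell_p$, a set $F_p$ of atoms, a constant $C_p$, an integer $\Delta_p$ and a number $0<\eps_{p+1}\le\eps_p/2$, so that:
\begin{enumerate}
\item[(A)] $\ell_{p-1}\le\ell_p\le\ell_{p-1}+\eps_pa$, and $s\mapsto\ell_p(i,a,s)+C_pa|s|^2$ is convex for all $i$ and $a$.
\item[(B)] $\Pi_p$ is a multiple of $\Pi_{p-1}$, and $(2\Delta_p+1)/\Pi_p\le2^{-p-1}$. The profile $\ell_p$ and the set $F_p$ are invariant under dilation by $2^{\Pi_p}$. The set $F_p$ is closed in $\{a>0\}$ and contains the sets $NZ_p(\alpha)$.
\item[(C)] Let $\ell$ be a profile with $\ell_p\le\ell\le\ell_p+2\eps_{p+1}a$, and let $t$ be an integer at distance more than $\Delta_p$ from $t_p+\Pi_p\Z$. Then no maximizer for the profile $\ell^{2^t}$, for any pair whatsoever, has an atom in $2^{-t}F_p$.
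\end{enumerate}
Invariance of $\ell_p$ means that $\ell_p^{2^{\Pi_p}}=\ell_p$. The parameters of stage $p$ are chosen in the order $t_p$, $K$, $J$, $\Delta_p$, $\Pi_p$, $\eps_{p+1}$, where $K$ and $J$ are introduced below.

\emph{The new profile.} By (B) there is an integer $t_p$ at distance more than $\Delta_{p'}$ from $t_{p'}+\Pi_{p'}\Z$ for every $p'<p$. Put
\[
L=\ell_{p-1}^{2^{t_p}},\qquad F=2^{-t_p}\bigcup_{p'<p}F_{p'}.
\]
By (C), Lemma~\ref{L:step} applies to $L$, $\cK_p$, $\eps_p$ and $F$. Let $\cB$, $\cI_p=\cI$, $\beta$, $\gamma$ and $X_k$ be as provided there. For $\alpha=(i,a,s)\in\cB$ and $K>0$ define
\[
c_\alpha(i,a',s')=\beta(\alpha)-K\big(|a'-a|^2+|s'-s|^2\big),
\]
and let $c_\alpha=-\infty$ on atoms with other labels. Put $Z_p(\alpha)=\{c_\alpha>L\}$ and $Z'(\alpha)=\{c_\alpha\ge L\}$.

As $K\to\infty$, the compact sets $Z'(\alpha)$ shrink to the points $\alpha$. So for large $K$ they are pairwise disjoint, miss $F$, have diameter less than $\sigma/2$, and lie in a fixed set $\{a_*\le a\le a^*,\ |s|<\sigma/2\}$ with $a_*>0$. On them we have $c_\alpha\le L+\eps_pa$ and $c_\alpha\le L+\gamma+o(1)$ as $K\to\infty$. Let $\Pi_p$ be a multiple of $\Pi_{p-1}$ with $2^{\Pi_p}>a^*/a_*$, and set
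\[
\ell_p^-=\max\Big(L,\ \sup_{\alpha\in\cB,\ t\in\Pi_p\Z}c_\alpha^{2^t}\Big),\qquad
\ell_p=(\ell_p^-)^{2^{-t_p}},\qquad\ell_p^+=\ell_p^-+2\eps_{p+1}a.
\]
Let $F_p$ be the union of the sets $NZ'(\alpha)$ with $N\in\cN_p$ and $\alpha\in\cI_p$.

Since $L$ is invariant under dilation by $2^{\Pi_p}$, the function $c_\alpha^{2^t}$ reaches $L$ only on $2^{-t}Z'(\alpha)$. These sets are pairwise disjoint and miss $F$, which gives (2). A maximum of convex functions is convex, so (A) holds with $C_p=\max(C_{p-1},K/a_*)$. This constant does not depend on $\Pi_p$. The three functions above are profiles because $\eps_1+\dots+\eps_p+2\eps_{p+1}\le\eps_0$.

\emph{Proof of {\rm(3)}.} We have $v_k=v_\beta(X_k)>0$. Let $X\notin O_k$ and $j=j_k$. We may assume $a_X\le A_j$, since otherwise $X$ has negative value for every profile. For large $\Pi_p$, the dilates of the sets $Z'(\alpha)$ by $2^{\Pi_p},2^{2\Pi_p},\dots$ then contain no atom of $X$. On the dilates by $2^{-\Pi_p},2^{-2\Pi_p},\dots$ we have $\ell_p^-\le L+2^{-\Pi_p}(\gamma+1)$. So if some atom of $X$ lies in none of the sets $Z_p(\alpha)$, $\alpha\in\cB$, then
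\[
v_{\ell_p^-}(X)\le\bar v_k(L)+(j-1)\gamma+o(1)+O(2^{-\Pi_p}),
\]
uniformly in $X$ as $K\to\infty$. Otherwise $X$ is close to a configuration $X'\ne X_k$ formed from $\cB$. By upper semicontinuity, $v_{\ell_p^-}(X)$ is then below any given number greater than $v_\beta(X')$ once $K$ is large. By Lemma~\ref{L:step}(ii), we can now fix $K$ so that (3) holds for all large $\Pi_p$ and all small $\eps_{p+1}$.

\emph{Proof of {\rm(C)}.} Let $d>0$ be the least gap in the inequalities of Lemma~\ref{L:step}(iv). Fix $J\ge2$ with $3a^*C_p\sigma^2/J<d/2$, and require $6a^*(J+1)\eps_{p+1}<d/2$. Suppose that a maximizer for $\ell^{2^t}$, of degree $j$, has an atom in $2^{-t}NZ'(\alpha)$, where $N\in\cN_p$ and $\alpha=(i,a,s)\in\cI_p$.

If $j\le J$, then Lemma~\ref{L:apriori} shows that $2^{-t}N[a_*,a^*]$ meets $[\Lambda_j^{-1},\Lambda_j]$. This bounds $|t-\log_2N|$ by an integer $\Delta_p$ that does not depend on $\Pi_p$, contrary to the assumption on $t$.

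Let $j>J$. Dilate the maximizer by $2^t/N$, obtaining atoms $\alpha_1,\dots,\alpha_j$ with $\alpha_1\in Z'(\alpha)$. By Lemma~\ref{L:apriori} they satisfy $a_r\le3a^*$ and $|s_r|<\sigma/2$. By maximality, $\sum\ell^N(\alpha_r)$ cannot be increased by changing the $s_r$ while keeping their sum fixed.

Take $\alpha_\pm$ and $\theta$ from Lemma~\ref{L:step}(iv), and put $x_\pm=s_\pm-s$. Then $|x_\pm|\le\sigma$ and $\theta x_++(1-\theta)x_-=0$. Consider the two changes that add $x_\pm$ to $s_1$ and subtract $x_\pm/J$ from each of $s_2,\dots,s_{J+1}$. Both keep all coordinates in $|s|\le\sigma$. We average their effects with weights $\theta$ and $1-\theta$.

We have $\ell_p^-(\alpha_1)=c_\alpha(\alpha_1)$, while at the shifted atom $\ell_p^-$ is at least $c_\alpha(\alpha_1)+\beta(\alpha_\pm)-\beta(\alpha)$. So the first atom gains at least $d$ on average. By the convexity in (A), each of the other $J$ atoms loses at most $3a^*C_p(\sigma/J)^2$ on average. Passing from $\ell_p^-$ to $\ell^N$ costs at most $6a^*\eps_{p+1}$ for each of the $J+1$ atoms. The average change is therefore positive, which is a contradiction.

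It remains to take $\Pi_p$ large enough for (B) and (3), and then $\eps_{p+1}$ small enough. This completes stage $p$. The limit $\ell_\infty=\lim\ell_p$ is a profile with $\ell_p\le\ell_\infty\le\ell_p+2\eps_{p+1}a$, which gives (1).
\end{proof}

\section{Proof of Theorem~\ref{T:2} and its consequences}\label{S:proof}

We keep the notation of Section~\ref{S:profiles}. For a pair $k$ with symbol $\Phi$ and monomial $x_{i_1}\cdots x_{i_j}$, and for a sequence $f=(f_i)$ in $H(\C)$, write $T_k=\Phi(D)$ and $f^k=f_{i_1}\cdots f_{i_j}$.

The exponentials $e^{\lambda z}$ for which $\Phi(\lambda)$ is a root of unity span a dense subspace of $H(\C)$, which consists of periodic points of $\Phi(D)$ \cite{GS}. Fix a countable dense subset of this subspace for each symbol. Enumerate as $(Y_{p,k})_{k\in\cK_p}$, $p\in\N$, all families indexed by a finite non-empty set of pairs in which each member belongs to the countable set attached to its symbol.

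\begin{proposition}\label{P:main}
There are sets $\cR_p\subset\N$ of positive lower density with the following property. Given polynomials $P_i$ and numbers $\delta_i\in(0,1]$ $(i\in\N)$, there are entire functions $f_i$ with $|f_i(z)-P_i(z)|\le\delta_ie^{\tau|z|}$ such that
\[
T_k^nf^k\longrightarrow Y_{p,k}\quad\text{as }n\to\infty,\ n\in\cR_p\qquad(p\in\N,\ k\in\cK_p).
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:profile} to $(\cK_p)$. For each $p$ choose $\eta=\eta_p>0$ such that
\begin{equation}\label{eq:margin}
v_k-(j_k+4)\eta>\max\Big(0,\ \sup_{X\notin O_k}v_{\ell_p^+}(X)\Big)\qquad(k\in\cK_p).
\end{equation}
Then choose $\rho=\rho_p>0$ such that the atoms with the same label as $\alpha\in\cI_p$ and within distance $2\rho$ of it lie in $Z_p(\alpha)$ and satisfy $\ell_p^->\ell_p^-(\alpha)-\eta/2$. Below we only use those $N\in\cN_p$ that exceed a threshold $N_p\ge1$, which will be increased finitely many times.

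\emph{The generators.} For such $N$ and for $\alpha=(i,a,s)\in\cI_p$ let
\[
u_{N,\alpha}=e^{N(\ell_p^-(\alpha)-\eta)}\int E_{\lfloor Na\rfloor,s+x}\,d\nu_{N,\alpha}(x).
\]
If $\alpha$ is one of the atoms $\alpha_k$, then $\nu_{N,\alpha}$ is a measure of norm at most $1$ on $|x|=\rho$, still to be determined. Otherwise it is the Dirac mass at $0$. By Proposition~\ref{P:profile}(1), $u_{N,\alpha}$ is an integral of functions $e^{\ell_\infty(\alpha')}E_{\alpha'}$, $\alpha'\in NZ_p(\alpha)$, against a measure of norm at most $e^{-\eta N/2}$. Take $N_p$ so large that these bounds, summed over $N$ and $\alpha\in\cI_p$, give at most $2^{-p}\delta_i$ for every label $i$ occurring in $\cI_p$. Define
\[
f_i=P_i+\sum_p\ \sum_{N\in\cN_p,\ N\ge N_p}\ \sum_{\alpha\in\cI_p\text{ with label }i}u_{N,\alpha}.
\]
By \eqref{eq:growth} we have $|f_i-P_i|\le\delta_ie^{\tau|z|}$. Moreover,
\begin{equation}\label{eq:rep}
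f_i=\int e^{\ell_\infty(\alpha')}E_{\alpha'}\,d\mu_i(\alpha'),
\end{equation}
where $\mu_i$ is carried by atoms with label $i$ and integer $a$, and $\|\mu_i\|$ is bounded in terms of $P_i$ alone.

\emph{The dominant term.} Fix $p$, $k\in\cK_p$, $j=j_k$ and $N$, and expand $f^k$ by means of \eqref{eq:rep}. Let $N_p$ be large compared with the degrees of the finitely many $P_i$ involved. By Proposition~\ref{P:profile}(2), the part of $\mu_i$ in $NZ_p(\alpha)$ then comes from $u_{N,\alpha}$ alone. So the configurations in $NO_k$ contribute a positive integer multiple of $\prod_{\alpha\in X_k}u_{N,\alpha}$, with factors repeated according to multiplicity. By Lemma~\ref{L:step}(iii), exactly one of these factors involves an undetermined measure. Writing $(a,s)$ for the sum of $X_k$, we get
\[
f^k=b_{N,k}\int E_{n,s+x}\,d\nu_{N,\alpha_k}(x)+R_{N,k}.
\]
Here $n=aN+O(1)$, and $b_{N,k}>0$ does not depend on the undetermined measures. By Stirling's formula,
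\[
b_{N,k}\ge e^{N(v_k-V(a,s)-(j+1)\eta)}.
\]
The remainder $R_{N,k}$ comes from configurations outside $NO_k$. By \eqref{eq:margin} and Lemma~\ref{L:upper} for $\ell_p^+$, there is $\delta>0$ such that $|T_k^NR_{N,k}|\le Ce^{N(v_k-(j+4)\eta)}$ on $|w|\le\delta N$. Since $l!\le(\delta N)^l$ for $l\le\delta N$, Cauchy's estimates give
\begin{equation}\label{eq:rest}
|D^lT_k^NR_{N,k}(0)|\le Ce^{N(v_k-(j+4)\eta)}\qquad(l\le\delta N).
\end{equation}
The constant $C$ depends neither on $N$ nor on the undetermined measures.

\emph{The fixed point.} Choose $\kappa=\kappa_p>0$ so small that, for all $k\in\cK_p$, we have $\kappa\le\delta$, Lemma~\ref{L:inverse} applies at the sum of $X_k$, and $|Y_{p,k}^{(l)}(0)|\le e^{\eta N}$ for $l\le\kappa N$ and large $N$. Let $B_{p,N,k}$ be the polydisc of vectors $\xi=(\xi_l)_{l\le\kappa N}$ with
\[
|\xi_l|\le e^{N(v_k-(j+2)\eta)}.
\]
For such $\xi$ take $\nu_{N,\alpha_k}=\nu_\xi/b_{N,k}$, with $\nu_\xi$ from Lemma~\ref{L:inverse}. This measure has norm at most $1$, and
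\[
D^lT_k^Nf^k(0)=\xi_l+D^lT_k^NR_{N,k}(0)\qquad(l\le\kappa N).
\]

Thus each point of the compact convex set $B=\prod_{p,N,k}B_{p,N,k}$ determines a sequence $(f_i)$. Each $f_i\in H(\C)$ depends continuously on that point, because its defining series converges uniformly on $B$. Consider the map on $B$ whose $(p,N,k,l)$ coordinate is
\[
\xi_l+Y_{p,k}^{(l)}(0)-D^lT_k^Nf^k(0)=Y_{p,k}^{(l)}(0)-D^lT_k^NR_{N,k}(0).
\]
It is continuous, and by \eqref{eq:margin} and \eqref{eq:rest} it sends $B$ into itself if the $N_p$ are large. The Schauder--Tychonoff theorem provides a fixed point. For the corresponding sequence $(f_i)$, each function
\[
g=g_{p,N,k}=T_k^Nf^k-Y_{p,k}
\]
satisfies $g^{(l)}(0)=0$ for $l\le\kappa N$.

\emph{The return times.} Let $R>j\tau$ exceed the exponential type of $Y_{p,k}$, and note that $M(R)>1$. Since $|f^k(z)|\le Ce^{j\tau|z|}$, we have $f^k=\sum c_nE_{n,0}$ with $\sum|c_n|R^{-n}<\infty$. By \eqref{eq:cauchy}, $|D^lT_k^NE_{n,0}(0)|\le M(R)^NR^{l-n}$. Hence
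\[
|g^{(l)}(0)|\le CM(R)^NR^l\qquad(l\ge0).
\]
Choose $R'\ge2R$ with $(R'/R)^\kappa\ge e^2M(R)$, and then $\theta_p>0$ with $M(R')^{\theta_p}\le e$, for all $k\in\cK_p$. For $0\le m\le\theta_pN$, the estimate \eqref{eq:circle} gives
\[
|T_k^mg(w)|\le CM(R)^NM(R')^me^{R'|w|}\sum_{l>\kappa N}\Big(\frac R{R'}\Big)^l\le2Ce^{-N}e^{R'|w|}.
\]
If $m$ is a multiple of a common period $\pi_p$ of the $Y_{p,k}$, then $T_k^mg=T_k^{N+m}f^k-Y_{p,k}$. So the required convergence holds along
\[
\cR_p=\{N+m:\ N\in\cN_p\cap\N,\ 0\le m\le\theta_pN,\ \pi_p\mid m\}.
\]
This set has positive lower density because $\cN_p$ is a geometric progression. It does not depend on the $P_i$ or the $\delta_i$, which affect only the thresholds $N_p$ and the constants $C$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{T:2}]
Clearly (c) implies (b). The proof that (b) implies (a) is the argument of \cite{ACPS}, together with a remark on proportional symbols. If $\Phi(z)=be^{az}$, then $\Phi(D)^nf^2=b^nf(\cdot+na)^2$ has no simple zero. By Hurwitz's theorem these functions cannot approximate the function $z$, so $f^2$ is never hypercyclic. If $\Phi_1$ and $\Phi_2$ are proportional, then $\Phi_1(D)^nf$ and $\Phi_2(D)^nf$ are linearly dependent, so they cannot approximate the pair $(1,z)$.

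Assume (a), and fix $\tau$ with $M_\Phi(\tau)>1$ for each symbol. Apply Proposition~\ref{P:main} to a dense sequence of polynomials $(P_i)$, with $\delta_i=1/i$. The resulting sequence $f=(f_i)$ is dense in $H(\C)$, and $|f_i(z)|\le C_ie^{\tau|z|}$.

Let $P$ be a non-zero polynomial in finitely many of the variables $x_i$, without constant term. Let $\cK$ be the set of pairs formed by one of the symbols and one of the monomials of $P$. There is a continuous linear surjection $\Theta:H(\C)^{\cK}\to H(\C)^q$, given by the coefficients of $P$, such that
\[
\big(\Phi_1(D)^nP(f),\dots,\Phi_q(D)^nP(f)\big)=\Theta\big((T_k^nf^k)_{k\in\cK}\big)\qquad(n\in\N).
\]
Given a non-empty open set $U\subset H(\C)^q$, there is $p$ with $\cK_p=\cK$ and $\Theta((Y_{p,k})_k)\in U$. The left side then lies in $U$ for all large $n\in\cR_p$. So $P(f)$ is disjoint frequently hypercyclic, and in particular $P(f)\ne0$. This proves (c) and the growth assertion.

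For the last assertion, fix a compatible metric on $H(\C)$, and let $d_p>0$ be the lower density of $\cR_p$. Consider those $p$ for which $\cK_p$ involves only the variable $x_1$. For $m\in\N$, let $\mathcal G_{p,m}$ be the set of $f_1\in H(\C)$ for which there is $n_0>m$ with
\[
\#\big\{n\le n_0:\ \operatorname{dist}(T_k^nf^k,Y_{p,k})<1/m\text{ for all }k\in\cK_p\big\}>d_pn_0/2.
\]
This set is open. It is dense by Proposition~\ref{P:main}, since $P_1$ and $\delta_1$ are arbitrary. If $f_1$ belongs to all the sets $\mathcal G_{p,m}$, then $(T_k^nf^k)_{k\in\cK_p}$ visits every neighborhood of $(Y_{p,k})_k$ along a set of upper density at least $d_p/2$. By the previous paragraph, $f_1$ generates a disjoint upper frequently hypercyclic algebra.
\end{proof}

\subsection{Some consequences of Theorem~\ref{T:1}}

The exponential type of individual hypercyclic and frequently hypercyclic functions for $\Phi(D)$ was studied by Beise and M\"uller \cite{BeMu}. Asking for a whole algebra of such functions does not raise the threshold for the generator.

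\begin{corollary}\label{C:type}
Let $\Phi$ be of exponential type and not a multiple of an exponential, and let $\tau_\Phi=\inf\{r>0:\ M_\Phi(r)>1\}$. For each $\tau>\tau_\Phi$, some function of exponential type at most $\tau$ generates a frequently hypercyclic algebra for $\Phi(D)$. No function of exponential type less than $\tau_\Phi$ is hypercyclic for $\Phi(D)$.
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem~\ref{T:1}(1). If $f$ has type less than $R<\tau_\Phi$, then $f=\sum c_nE_{n,0}$ with $\sum|c_n|R^{-n}<\infty$, and $M_\Phi(R)<1$. So $\Phi(D)^Nf\to0$ by \eqref{eq:circle}.
\end{proof}

\begin{example}
The operators $2I+D$ and $2I+e^D$ are covered by neither Theorem~\ref{T:BCP} nor Theorem~\ref{T:known}. Each supports a dense frequently hypercyclic algebra whose generators have exponential type as small as we wish, and so does $\cos(D)$. The operators $D,D^2,\dots,D^q$ support a dense disjoint frequently hypercyclic algebra whose generators have type at most $1+\eps$, for any given $\eps>0$.
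\end{example}

As in \cite{GS,BCP2}, the result transfers to other algebras by restriction.

\begin{corollary}
Let $P$ be a non-constant polynomial. Then $P(D)$ supports a dense frequently hypercyclic algebra on $C^\infty(\R,\C)$, and on $H(\Omega)$ for every simply connected domain $\Omega\subset\C$.
\end{corollary}

\begin{proof}
Restriction from $H(\C)$ to either space is a continuous algebra homomorphism with dense range, and it commutes with $P(D)$. It therefore carries the algebra of Theorem~\ref{T:1} to a dense frequently hypercyclic algebra.
\end{proof}

Our construction needs the exponential margin $M_\Phi(\tau_0)>1$, and so it says nothing about the endpoint in Corollary~\ref{C:type}.

\begin{question}
For which $\Phi$ does a function of exponential type exactly $\tau_\Phi$ generate a frequently hypercyclic algebra for $\Phi(D)$?
\end{question}

\end{document}
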